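\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dede}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\bfi}[1]{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Elimination of Clebsch variables for a single Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Clebsch variational principle is built from a Lagrangian $l$ on a vector space $V$ and a velocity map, which turns elements of $V$ into vector fields. A theorem of Cotter and Holm says that the canonical variables can be eliminated exactly when these vector fields close under the Lie bracket. Its proof takes the reduced equation to be bilinear in velocity and momentum, treated as independent variables. This paper determines what holds when one regular Lagrangian is given and that assumption is removed. Closure is equivalent to smooth elimination for two particles, and to elimination without any regularity for more than $\frac12\dim V$ particles. Both numbers are optimal. For one particle and a free velocity map, elimination forces closure if and only if $l$ is not Ad-invariant for any non-abelian Lie bracket on $V$. For frames, the condition is that every such bracket be simple. No convexity is assumed. We also construct, in every dimension from eleven on, a frame with a positive definite quadratic Lagrangian for which elimination succeeds and the result is not an Euler-Poincar\'e equation for any Lie algebra and any regular Lagrangian.
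\end{abstract}

\section{Introduction}

We study the stationary points of an action
\[
S=\int l[\xi(t)]\,dt,
\]
in which $\xi$ belongs to a vector space $V$ and steers a point $Q$ of a manifold $M$ according to
\begin{equation}\label{qdot}
\dot Q=\LL_\xi(Q).
\end{equation}
The \bfi{velocity map} $\LL$ assigns a vector field on $M$ to each $\xi$, linearly. In the \bfi{Clebsch approach}, which comes from ideal fluid dynamics \cite{SeWh}, the constraint \eqref{qdot} is imposed with a multiplier $P$. This gives canonical equations for $(Q,P)$ and expresses the momentum $\mu=\delta l/\delta\xi$ in terms of them.

Cotter and Holm \cite{CoHo} asked when $Q$ and $P$ can be eliminated, leaving an equation for $\xi$ alone. Their main theorem states that this happens if and only if the fields $\LL_\xi$ close under the Lie bracket, and that the result is then the Euler-Poincar\'e equation. The sufficiency of closure has since been developed for optimal control \cite{GbRa}, higher-order problems \cite{GHMRV} and field theories \cite{Gb}, and it underlies integrators in Clebsch variables \cite{MOT,JMO}. These works start from a Lie algebra. We know of no later improvement of the necessity statement.

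The proof of necessity in \cite{CoHo} takes $\dot\mu$ to be bilinear in $\xi$ and $\mu$, regarded as independent. In a given variational problem they are tied by the Legendre transform, and the difference matters. The sphere $S^7$ carries an orthonormal frame of Killing fields which does not span a Lie algebra \cite{CaSc,DaNi,AgFr}. For this frame and $l=\frac12|\xi|^2$, Noether's theorem gives the closed equation $\dot\xi=0$. Two questions therefore remain.
\begin{enumerate}
\item For which Lagrangians does elimination, with no prescribed form of the reduced equation, force closure?
\item When it does not, is the reduced equation still of Euler-Poincar\'e type, as it is for $S^7$?
\end{enumerate}

Section 2 treats arbitrary velocity maps, and lets the same $\xi$ steer $N$ particles, as in particle methods for fluids. Theorem \ref{many} shows that any single regular Lagrangian detects closure, either from two particles and a $C^2$ reduced equation, or from $N>\frac12\dim V$ particles and an arbitrary one. The bilinear hypothesis of \cite{CoHo} implies both conditions. Passing to several copies of $M$ is a classical device from the Lie-Scheffers theory of superposition rules \cite{CaLu}.

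Section 3 treats one particle. Theorem \ref{one} answers the first question completely for free velocity maps and for frames. The obstruction is the skew-symmetric prolongation of the symmetry algebra of $l$. For definite inner products, such prolongations were computed by Nagy \cite{Na} and by Olmos and Reggiani \cite{OlRe}, and we use their result at one step.

Section 4 gives examples. They show that the numbers of particles in Theorem \ref{many} are optimal, and that the answer to the second question is no, even for geodesic flow in an orthonormal frame (Theorem \ref{notEP}). The last section lists what remains open.

\section{Clebsch variational principles for several particles}

Throughout, $M$ is a connected manifold, $V$ is a real vector space of finite dimension $n$, and $l:V\to\R$ is smooth. We assume that $l$ is \bfi{regular}, meaning that $\xi\mapsto\delta l/\delta\xi$ is a diffeomorphism from $V$ to $V^*$. We denote its inverse by $G$, and put $K=DG(0)$, which is invertible.

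\begin{definition}[Velocity map]
A velocity map is an injective linear map $u\mapsto\LL_u$ from $V$ to the smooth vector fields on $M$. It is \bfi{closed} if its image is closed under the Lie bracket. It is \bfi{free} if $u\mapsto\LL_u(Q)\in T_QM$ is injective for every $Q$, and it is a \bfi{frame} if this map is bijective for every $Q$.
\end{definition}

For $z=(Q,P)\in T^*M$ define $J(z)\in V^*$ and a skew form $b_z$ on $V$ by
\[
\langle J(z),w\rangle=\langle P,\LL_w(Q)\rangle,\qquad
b_z(u,w)=\langle P,[\LL_u,\LL_w](Q)\rangle .
\]
In the notation of \cite{CoHo}, $J=-P\diamond Q$. Both quantities are linear in $P$, and we write $sz=(Q,sP)$. The values of $J$ span $V^*$, because $\LL$ is injective.

\begin{definition}[Clebsch principle for $N$ particles]
This is the principle
\[
\delta\int\Big(l[\xi]+\sum_{a=1}^N\langle P_a,\dot Q_a-\LL_\xi(Q_a)\rangle\Big)dt=0 .
\]
With $z_a=(Q_a,P_a)$, its equations are
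\begin{equation}\label{clebsch}
\mu:=\dede{l}{\xi}=\sum_aJ(z_a),\qquad
\dot Q_a=\LL_\xi(Q_a),\qquad
\dot P_a=-(T_{Q_a}\LL_\xi)^TP_a .
\end{equation}
They are canonical, with Hamiltonian $h(\sum_aJ(z_a))$, where $h$ is the Legendre transform of $l$.
\end{definition}

\begin{definition}[Elimination]
The velocity map \bfi{admits elimination} for $N$ particles if there is a map $F:V^*\to V^*$ such that $\dot\mu=F(\mu)$ along every solution of \eqref{clebsch}. Nothing is assumed about $F$. The elimination is \bfi{smooth} if $F$ can be chosen of class $C^2$.
\end{definition}

\begin{lemma}[Momentum equation]
A map $F$ gives an elimination for $N$ particles if and only if
\begin{equation}\label{elim}
\langle F(\mu),w\rangle=\sum_{a=1}^Nb_{z_a}(G(\mu),w),
\qquad\text{where }\mu=\sum_{a=1}^NJ(z_a),
\end{equation}
for all $z_1,\dots,z_N\in T^*M$ and $w\in V$.
\end{lemma}
\begin{proof}
By \eqref{clebsch},
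\[
\frac{d}{dt}\langle P_a,\LL_w(Q_a)\rangle
=\langle P_a,(T_{Q_a}\LL_w)\LL_\xi-(T_{Q_a}\LL_\xi)\LL_w\rangle=b_{z_a}(\xi,w).
\]
Sum over $a$, and note that a solution passes through every point of $(T^*M)^N$.
\end{proof}

Since momenta may vanish, \eqref{elim} for $N$ particles implies \eqref{elim} for fewer.

\begin{theorem}[Elimination for one Lagrangian]\label{many}
Fix a regular Lagrangian $l$. For any velocity map $\LL$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\LL$ is closed;
\item[(b)] $\LL$ admits smooth elimination for two particles;
\item[(c)] $\LL$ admits elimination for $N$ particles, for some $N>n/2$.
\end{enumerate}
When they hold, the reduced equation for any number of particles is the Euler-Poincar\'e equation $\dot\mu+\ad^*_\xi\mu=0$.

Furthermore, both numbers are optimal. For every $l$ and every $1\le N\le n/2$, some velocity map which is not closed admits elimination for $N$ particles. If $n\ge22$, then for every $l$ some velocity map which is not closed admits smooth elimination for one particle.
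\end{theorem}

\begin{proof}
Suppose (a) holds. As in \cite{CoHo}, define $\LL_{[u,w]}=[\LL_u,\LL_w]$ and $\ad_uw=-[u,w]$. The right side of \eqref{elim} is then $-\langle\ad^*_{G(\mu)}\mu,w\rangle$. This gives (b), (c) and the Euler-Poincar\'e equation.

Suppose (b) holds, and put $\mu_a=J(z_a)$. Write \eqref{elim} for the pair $(sz_1,tz_2)$ and apply $\partial_s\partial_t$ at $s=t=0$. We obtain
\begin{equation}\label{polar}
b_{z_1}(K\mu_2,w)=\langle D^2F(0)(\mu_1,\mu_2),w\rangle-b_{z_2}(K\mu_1,w).
\end{equation}
Fix $z_2$ and $w$. The right side is linear in $\mu_1$, so it equals $\langle\mu_1,u\rangle$ for some $u\in V$. Since $z_1$ is arbitrary, $[\LL_{K\mu_2},\LL_w]=\LL_u$. The vectors $K\mu_2$ span $V$, so (a) holds.

Suppose (c) holds. We may assume $n\ge2$, and so $N\ge2$. It suffices to prove that, for any finite list $z_1,\dots,z_k$,
\begin{equation}\label{relation}
\sum_{a=1}^kJ(z_a)=0\quad\Longrightarrow\quad\beta:=\sum_{a=1}^kb_{z_a}=0 .
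\end{equation}
Indeed, $J(z)\mapsto b_z(u,w)$ then extends to a linear form on $V^*$, that is, to a vector $v\in V$, and $[\LL_u,\LL_w]=\LL_v$.

The linear relations among finitely many vectors are spanned by those of minimal support, and their coefficients can be absorbed into the $P_a$. So we may assume that any $k-1$ of the $\mu_a=J(z_a)$ are independent. In particular $k\le n+1\le2N$. Write $\mu_I=\sum_{a\in I}\mu_a$.

We use the following observation. Suppose that two lists of at most $N$ covectors have the same total momentum $\mu$, and that their sums of forms $b_z$ differ by $\beta$. Scaling both lists by $s$ and subtracting the two instances of \eqref{elim} gives $s\beta(G(s\mu),\cdot)=0$ for all $s$. Hence $K\mu\in\ker\beta$.

If $k\le2N-2$, choose $I$ so that both $I$ and its complement have at most $N-1$ elements. Append the same arbitrary covector $z$ to the lists $(z_a)_{a\in I}$ and $(-z_a)_{a\notin I}$. The observation gives $K(\mu_I+J(z))\in\ker\beta$ for every $z$. Subtracting the case $P=0$ shows that $\ker\beta=V$.

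If $k\ge2N-1$, apply the observation to the same two lists, with nothing appended, for each $I$ with $|I|=N$. Then $K\mu_I\in\ker\beta$. Since $k>N$, these $\mu_I$ span every difference $\mu_a-\mu_{a'}$, and therefore every $\mu_a=\frac1k\sum_{a'}(\mu_a-\mu_{a'})$. Thus $\dim\ker\beta\ge k-1\ge n-1$. A skew form has even rank, so $\beta=0$. This proves \eqref{relation}.

The optimality statements are proved in Sections \ref{line} and \ref{linear}.
\end{proof}

\begin{remark}\label{freetwo}
If $\LL$ is free, then $J$ maps a single fibre $T_Q^*M$ linearly onto $V^*$, and \eqref{elim} shows that $F$ is automatically smooth. So for free maps, any elimination for two particles forces closure.
\end{remark}

\begin{remark}[Infinite dimensions]\label{infinite}
The two-particle argument also covers landmark dynamics with a smooth kernel. Let $V$ be a closed subspace of the Fr\'echet space of vector fields on $M$, with continuous dual $V^*$. Let $\xi=K\mu$, where $K:V^*\to V$ is linear, symmetric and injective. Suppose that \eqref{elim} holds for $N=2$, with $F$ the quadratic map of a separately weak$^*$ continuous bilinear map. Then $V$ is a Lie subalgebra.

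Indeed, the last term of \eqref{polar} is the pairing of $\mu_1$ with $K(b_{z_2}(\cdot,w))$. So the right side of \eqref{polar} is weak$^*$ continuous in $\mu_1$, and $[KJ(z_2),w]\in V$ as before. If $\nu\in V^*$ annihilates every $KJ(z)$, then $K\nu=0$, so $\nu=0$. Hence the $KJ(z)$ span a dense subspace of $V$, and continuity of the bracket completes the proof.
\end{remark}

\section{Clebsch variational principles for one particle}

In this section elimination always refers to $N=1$. By Theorem \ref{many}, when $n\ge2$ there is no Lagrangian for which it forces closure of all velocity maps. We therefore consider free maps. These are exactly the maps for which every value of $\xi$ can be represented at every point $Q$.

\begin{definition}[Invariance]
The Lagrangian $l$ is \bfi{invariant} for a Lie bracket $\psi$ on $V$ if $\langle\delta l/\delta\xi,\psi(x,\xi)\rangle=0$ for all $x,\xi\in V$. Equivalently, $l$ is invariant under the adjoint group of $(V,\psi)$.
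\end{definition}

\begin{theorem}[The Lagrangians for which elimination requires closure]\label{one}
Let $l$ be a regular Lagrangian.
\begin{enumerate}
\item[(i)] Every free velocity map that admits elimination is closed, if and only if every Lie bracket for which $l$ is invariant is abelian.
\item[(ii)] Every frame that admits elimination is closed, if and only if every Lie bracket for which $l$ is invariant is abelian or simple.
\end{enumerate}
\end{theorem}

The proof needs one definition and four lemmas.

\begin{definition}[Skew prolongations]
Let $\fs_0=V$, and let $\fs_1$ be the Lie algebra of linear symmetries of $l$,
\[
\fs_1=\{A\in\mathfrak{gl}(V):\langle\delta l/\delta\xi,A\xi\rangle=0\text{ for all }\xi\}.
\]
For $p\ge2$, let $\fs_p$ be the space of alternating $p$-linear maps $\alpha:V^p\to V$ such that $\alpha_x:=\alpha(x,\dots)$ lies in $\fs_{p-1}$ for every $x$.
\end{definition}

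Thus $l$ is invariant for a Lie bracket $\psi$ exactly when $\psi\in\fs_2$. The Hessian $B=D^2l(0)$ is nondegenerate and is preserved by $\fs_1$. Hence $B(\psi(\cdot,\cdot),\cdot)$ is a three-form for each $\psi\in\fs_2$. For quadratic $l$, the next lemma reflects the classical fact that totally skew torsion does not alter geodesics \cite{CaSc,AgFr}.

\begin{lemma}[Criterion for elimination]\label{criterion}
A free velocity map admits elimination if and only if
\[
[\LL_u,\LL_v](Q)=\LL_{c_Q(u,v)}(Q)
\]
for skew bilinear maps $c_Q:V\times V\to V$ such that $c_Q-c_{Q'}\in\fs_2$ for all $Q,Q'$. It is then closed if and only if $c_Q$ is independent of $Q$.
\end{lemma}
\begin{proof}
Every $\mu$, and so every $\xi$, is attained on each fibre $T^*_QM$. Adding to $P$ a covector $P'$ with $J(Q,P')=0$ does not change $\mu$. So \eqref{elim} forces $b_{(Q,P')}=0$ for all such $P'$, which says that $c_Q$ exists. It is unique and smooth in $Q$ by freeness. Given $c_Q$, the right side of \eqref{elim} is $\langle\delta l/\delta\xi,c_Q(\xi,w)\rangle$. This is independent of $Q$ exactly when all the differences $c_Q-c_{Q'}$ lie in $\fs_2$. The last assertion follows from the uniqueness of $c_Q$.
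\end{proof}

In terms of $c$, the Jacobi identity for vector fields reads
\begin{equation}\label{jacobi}
\cyc(\LL_uc)(v,w)=-\cyc c(u,c(v,w)),
\end{equation}
where $\LL_uc$ is the derivative of $Q\mapsto c_Q$ along $\LL_u$, and the sums are cyclic in $u,v,w$.

We shall use the Nijenhuis-Richardson bracket \cite{NiRi}. This is a graded Lie bracket on alternating multilinear maps from $V$ to $V$, in which $p$-linear maps have degree $p-1$. Up to sign, the bracket with $x\in V$ is the insertion $\alpha\mapsto\alpha_x$, and the bracket with $A\in\mathfrak{gl}(V)$ is the natural action of $A$. A bilinear $\psi$ is a Lie bracket if and only if $[\psi,\psi]=0$. The graded Jacobi identity gives
\begin{equation}\label{insert}
[\alpha,\beta]_x=\pm[\alpha_x,\beta]\pm[\alpha,\beta_x].
\end{equation}
It follows that $[\fs_p,\fs_q]\subset\fs_{p+q-1}$. This is clear if $pq=0$ or $p=q=1$, and \eqref{insert} gives the other cases by induction on $p+q$.

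\begin{lemma}[Existence of a Lie bracket]\label{exists}
If $\fs_3=0$, every element of $\fs_2$ is a Lie bracket. If $\fs_3\ne0$, then $\fs_2$ contains a nonzero Lie bracket with nonzero centre.
\end{lemma}
\begin{proof}
The first statement holds because $[\psi,\psi]\in\fs_3$. For the second, let $r\ge3$ be the largest index with $\fs_r\ne0$; it is at most $n$. Choose $\alpha\in\fs_r$ and $x_1,\dots,x_{r-2}\in V$ such that
\[
\psi=\alpha(x_1,\dots,x_{r-2},\cdot,\cdot)\in\fs_2
\]
is nonzero. Then $[\alpha,\psi]\in\fs_{r+1}=0$. Insert $x_1,\dots,x_{r-2}$ into this identity. Since $\psi_{x_j}=0$ for each $j$, equation \eqref{insert} yields $[\psi,\psi]=0$. The vector $x_1\ne0$ is central.
\end{proof}

\begin{lemma}[Frames which are not closed]\label{construct}
If $\fs_2$ contains a Lie bracket $\psi$ which is neither abelian nor simple, then some frame admits elimination and is not closed.
\end{lemma}
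\begin{proof}
We first arrange that $\psi$ is not perfect. Suppose it is perfect. Then there is a nonzero singular operator $\Theta$ commuting with every $\psi_x$. If $\psi$ is semisimple, take the projection onto a simple ideal. Otherwise take the operator that represents the Killing form with respect to the invariant form $B$. By Cartan's criteria this operator is singular, and it is nonzero because $\psi$ is not solvable. Now $\Theta\psi(x,y)=\psi(\Theta x,y)=\psi(x,\Theta y)$. Hence $\Theta\psi$ lies in $\fs_2$ and satisfies the Jacobi identity. Its derived algebra $\Theta V$ is nonzero and proper, and we replace $\psi$ by it.

Choose $\lambda\in V^*$ vanishing on the derived algebra, and $e\in V$ with $\lambda(e)=1$. Let $\Gamma$ be a connected Lie group whose Lie algebra is the ideal $\ker\lambda$, and write $u^L$ for its left-invariant fields. On $M=\R\times\Gamma$, with coordinate $s$ on $\R$, define a frame by
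\[
\LL_e=\partial_s,\qquad
\LL_u=\big(\mathrm{e}^s\exp(\mathrm{e}^s\psi_e)u\big)^L\quad(u\in\ker\lambda).
\]
Since $\exp(\mathrm{e}^s\psi_e)$ is an automorphism of $\ker\lambda$, we have, for $u,v\in\ker\lambda$,
\[
[\LL_e,\LL_u]=\LL_u+\mathrm{e}^s\LL_{\psi(e,u)},\qquad
[\LL_u,\LL_v]=\mathrm{e}^s\LL_{\psi(u,v)} .
\]
Thus $c(u,v)=\lambda(u)v-\lambda(v)u+\mathrm{e}^s\psi(u,v)$ on all of $V$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{lemma}[The simple case]\label{simple}
Suppose that $\fs_2\ne0$ and that every nonzero Lie bracket in $\fs_2$ is simple. Then there is a bracket $\omega$ making $V$ a simple Lie algebra over $\KK=\R$ or $\C$, such that $\fs_2\subset\KK\omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{exists}, $\fs_3=0$ and every nonzero element of $\fs_2$ is a simple Lie bracket. Fix one of them, $\omega$.

Suppose that $(V,\omega)$ is compact. Then $B$ is a multiple of its Killing form, so it is definite. The algebra $\fs_1\subset\mathfrak{so}(B)$ contains every $\omega_x$, so it is irreducible. We use the following theorem \cite[Theorem 1.1]{Na}, see also \cite{OlRe}: if $\mathfrak{k}$ is a proper irreducible subalgebra of $\mathfrak{so}(n)$, the three-forms all of whose contractions lie in $\mathfrak{k}$ form a space of dimension at most one. This gives $\fs_2=\R\omega$ unless $\fs_1=\mathfrak{so}(B)$. In that case $\fs_p\cong\Lambda^{p+1}V^*$, so $\fs_3=0$ forces $n=3$, and again $\fs_2=\R\omega$.

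Suppose that $(V,\omega)$ is not compact. It acts on $\fs_2$ through the operators $\omega_x$, and we claim that this action is trivial. Otherwise it is faithful. A Cartan decomposition supplies $x\ne0$ with $\omega_x$ diagonalisable over $\R$. Then $\omega_x$ has an eigenvector $\psi\in\fs_2$ with a nonzero real eigenvalue. The determinant of the Killing form of $\psi$ is homogeneous of degree $2n$ in $\psi$, and it is unchanged by $\exp\omega_x\in SL(V)$. So it vanishes, contradicting the simplicity of $\psi$.

Now let $\psi\in\fs_2$. Insert $x$ into $[\omega,\psi]=0$ and use $[\omega_x,\psi]=0$. This shows that $\psi_x$ is a derivation of $\omega$. Hence $\psi_x=\omega_{\Theta x}$ for a unique linear map $\Theta$. Since the action on $\psi$ is trivial, $\Theta$ commutes with every $\omega_x$. The operators with this property form the centroid of a simple real Lie algebra, which is a field $\KK=\R$ or $\C$ over which $\omega$ is bilinear. Thus $\psi=\Theta\omega\in\KK\omega$.
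\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(i) If $\fs_2$ contains no nonzero Lie bracket, then $\fs_2=0$ by Lemma \ref{exists}, and Lemma \ref{criterion} gives closure. Conversely, let $\psi\in\fs_2$ be a nonzero Lie bracket, with connected group $\Gamma$. The free map $\LL_u=\mathrm{e}^su^L$ on $\R\times\Gamma$ has $c=\mathrm{e}^s\psi$. It admits elimination and is not closed.

(ii) Lemma \ref{construct} shows that the condition is necessary. Suppose it holds, and let $\LL$ be a frame that admits elimination. We may assume $\fs_2\ne0$. By Lemmas \ref{criterion} and \ref{simple},
\[
c_Q=c_0+f(Q)\,\omega
\]
with $c_0$ constant and $f:M\to\KK$ smooth. We must show that $f$ is constant. When $\KK=\C$, we split real multilinear alternating forms on $V$ into types $(p,q)$, and write $\theta=\theta'+\theta''$ for the linear and antilinear parts of a real-linear map. When $\KK=\R$, we put $\theta'=\theta$ and ignore types.

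\emph{Step 1. There are constant real-linear maps $\alpha,\beta:V\to\KK$ with}
\begin{equation}\label{df}
\LL_uf=\alpha(u)+f\beta(u).
\end{equation}
For real-linear $\theta:V\to\KK$, put $(\theta\wedge\omega)(u,v,w)=\cyc\theta(u)\omega(v,w)$. The $\KK$-linear map $\theta\mapsto\theta\wedge\omega$ is injective. Indeed, suppose $\theta\wedge\omega=0$. The part antilinear in $u$ is $\theta''(u)\omega(v,w)$, so $\theta''=0$. If $\theta(u)=1$ for some $u$, then $\ker\theta$ is abelian. The derived algebra is then the proper subspace $\omega(u,\ker\theta)$, which is impossible.

The left side of \eqref{jacobi} is $\theta\wedge\omega$ with $\theta(u)=\LL_uf$. By the Jacobi identity for $\omega$, the right side is
\[
-\cyc\big(c_0(u,c_0(v,w))+f\omega(u,c_0(v,w))+c_0(u,f\omega(v,w))\big).
\]
If $\KK=\R$, this is affine in $f$. If $\KK=\C$, there is also a term in $\bar f$, which comes from the antilinear part of $c_0(u,\cdot)$ and has types $(1,2)$ and $(0,3)$. The left side has types $(3,0)$ and $(2,1)$, so projecting onto these types removes that term. A $\KK$-linear left inverse of $\theta\mapsto\theta\wedge\omega$ now gives \eqref{df}.

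\emph{Step 2. The function $f$ is constant.} Computing $[\LL_u,\LL_v]f$ from \eqref{df} in two ways gives
\begin{equation}\label{ddf}
(\alpha+f\beta)\big(c_0(u,v)+f\omega(u,v)\big)=\alpha(u)\beta(v)-\alpha(v)\beta(u).
\end{equation}
Suppose $f$ is not constant, so that it takes infinitely many values. The $(2,0)$ part of \eqref{ddf} is a polynomial identity in $f$, in which $f^2$ has coefficient $\beta'\circ\omega$. Since $\omega$ is perfect, $\beta'=0$.

If $\beta\ne0$, then $\KK=\C$ and $\beta$ is antilinear. Choose $u,v$ with $\beta(\omega(u,v))=1$. The real part of \eqref{ddf} then says that $|f|^2$ is a real-affine function of $f$. So $f$ takes its values on a circle $|f-f_0|=\varrho>0$. Differentiating this equation along $\LL_x$ gives
\[
\Real\big(\overline{(f-f_0)}\,(\alpha(x)+f_0\beta(x))\big)+\varrho^2\Real\beta(x)=0 .
\]
A real-affine function that vanishes at three points of a circle is zero. Hence $\Real\beta=0$, and so $\beta=0$ by antilinearity, a contradiction.

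Thus $\beta=0$. Subtracting \eqref{ddf} at two different values of $f$ gives $\alpha=0$. Since $\LL$ is a frame, \eqref{df} makes $f$ constant after all.
\end{proof}

\begin{corollary}[Low dimensions and quadratic Lagrangians]
If $n\le3$, every frame that admits elimination is closed, whatever the regular Lagrangian. If $n\ge4$, this fails for every nondegenerate quadratic Lagrangian.
\end{corollary}
\begin{proof}
Elements of $\fs_2$ are three-forms. So for $n\le3$ a nonzero element is a cross product, which is simple. For $n\ge4$ and quadratic $l$, take the cross product on a nondegenerate three-dimensional subspace and extend it by zero on the orthogonal complement.
\end{proof}

\begin{example}[A four-dimensional frame]
On $\R\times SO(3)$ let $\LL_{(a,\Omega)}=a\,\partial_s+\mathrm{e}^s\Omega^L$. This frame is not closed. For $l=\frac12(a^2+|\Omega|^2)$ the Clebsch equations nevertheless give
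\[
\dot a=-|\Omega|^2,\qquad\dot\Omega=a\Omega .
\]
In contrast, $l=\frac12|\xi|^2+\varepsilon\sum_j\xi_j^4$ has $\fs_1=0$ for every $\varepsilon>0$. For this Lagrangian, elimination forces closure of every free velocity map, in every dimension.
\end{example}

For the exceptional Lagrangians, closure of a frame can still be tested at a single point.

\begin{proposition}[One-point test]
A frame that admits elimination is closed if and only if $c_Q$ satisfies the Jacobi identity at one point $Q$.
\end{proposition}
\begin{proof}
The tensor $T(u,v,w,x)=B((\LL_uc)(v,w),x)$ is alternating in its last three arguments. Such a tensor is determined linearly by its cyclic sum over $u,v,w$. Indeed, if that sum vanishes, so does the total alternation of $T$, which is proportional to $\cyc T(u,v,w,x)-T(x,u,v,w)$; hence $T=0$. By \eqref{jacobi}, $c$ therefore obeys along any curve a quadratic differential equation of which every Lie bracket is an equilibrium. If $c$ is a Lie bracket at one point, it is constant. The converse is clear.
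\end{proof}

\section{Examples}

\subsection{Particles on a line}\label{line}

Let $1\le N\le n/2$ and $M=\R$, and send a basis of $V$ to the fields $\mathrm{e}^{jQ}\partial_Q$, $j=1,\dots,n$. The bracket of the last two is $\mathrm{e}^{(2n-1)Q}\partial_Q$, so this velocity map is not closed.

The components of $\mu$ are the integrals of $\mathrm{e}^{jQ}$ against the measure $\sum_aP_a\delta_{Q_a}$. The difference of two such measures has at most $2N\le n$ atoms. By the Vandermonde determinant, it is zero whenever the two values of $\mu$ agree. So $\mu$ determines the measure, and with it the right side of \eqref{elim}. Elimination for $N$ particles therefore holds for every regular $l$.

\subsection{Linear vector fields}\label{linear}

Let $n\ge22$, and write $n=3d-k$ with $k\in\{1,2,3\}$. Then $3k\le d$. (The construction also works for $n=8$, with $d=3$ and $k=1$.) On $M=\R^d$, let $\mathfrak a$ be the Lie algebra of the fields $\sum A_{ij}Q_j\partial_i$ with $i\le3$ and $j\le d$. Let $U\subset\mathfrak a$ be the $n$-dimensional subspace defined by
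\begin{equation}\label{constraints}
A_{1,3g+1}+A_{2,3g+2}-2A_{3,3g+3}=0,\qquad0\le g<k .
\end{equation}
It is not closed, since $[Q_1\partial_3,Q_3\partial_1]=Q_1\partial_1-Q_3\partial_3\notin U$. The field $X=\sum_{i\le3}Q_i\partial_i$ lies in $U$ and satisfies $[X,U]\subset U$. Given $l$, let $\LL:V\to U$ be an isomorphism that sends $G(0)$ to a multiple of $X$.

Identify $Q_j\partial_i$ with the function $Z_{ij}=P_iQ_j$ on $T^*M$. We claim that the spans of products of these functions satisfy
\begin{equation}\label{products}
\mathfrak a\cdot U\subset U\cdot U .
\end{equation}
The space $U$ is spanned by the $Z_{ij}$ whose coefficients do not occur in \eqref{constraints}, together with two-term combinations of the $Z_{i,3g+i}$ for a fixed $g$. Let $v$ be one of these generators. Its indices avoid some residue $p\in\{1,2,3\}$ modulo $3$. For each term $Z_{ij}$ of $v$ we have
\[
Z_{p,3g+p}\,Z_{ij}=Z_{pj}\,Z_{i,3g+p}.
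\]
Both factors on the right lie in $U$, because their two indices are incongruent modulo $3$. Since $U$ and the $Z_{p,3g+p}$ with $0\le g<k$ span $\mathfrak a$, this proves \eqref{products}.

In a basis $e_r$ of $V$, write $G(\mu)=G(0)+\sum_{j,r}\mu_jG_{jr}(\mu)e_r$ with smooth functions $G_{jr}$. For $\mu=J(z)$,
\[
b_z(G(\mu),w)=b_z(G(0),w)+\sum_{j,r}G_{jr}(\mu)\,\mu_jb_z(e_r,w).
\]
The first term is linear in $\mu$ because $[X,U]\subset U$. Each $\mu_jb_z(e_r,w)$ is a quadratic polynomial in $\mu$ by \eqref{products}. So $\LL$ admits smooth elimination for one particle. This completes the proof of Theorem \ref{many}.

\subsection{Quadratic equations that conserve energy}

Without freeness, smooth elimination for one particle places no restriction on a quadratic equation beyond conservation of energy. Tao \cite{Tao} proved a universality theorem for the same class of equations, in which they appear as subsystems of the incompressible Euler equations.

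\begin{proposition}[Universality]
Let $l=\frac12|\xi|^2$ on $\R^n$, $n\ge2$. Let $F$ be a homogeneous quadratic vector field with $F(\xi)\cdot\xi=0$. Then $\dot\xi=F(\xi)$ is the reduced equation of a one-particle Clebsch principle on a compact manifold, with $J$ surjective.
\end{proposition}
\begin{proof}
On $S^{n-1}\times S^1$, with points $(\gamma,\vartheta)$, the field $Y=F(\gamma)+\partial_\vartheta$ has no zeros. Put $\LL_u=(\gamma\cdot u)Y$. Then $\xi=J=p\gamma$ with $p=\langle P,Y\rangle$, and $J$ is onto. The Hamiltonian is $p^2/2$, so $p$ is conserved and $\dot\gamma=pF(\gamma)$. Hence $\dot\xi=p^2F(\gamma)=F(\xi)$.
\end{proof}

\subsection{Three coupled rigid bodies}

Both $S^7$ and the frames of Lemma \ref{construct} lead to Euler-Poincar\'e equations. The Lie bracket is abelian in the first case, and is $\lambda(u)v-\lambda(v)u$ in the second. One might expect every frame that admits elimination to behave in this way. It does not.

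\begin{theorem}[A reduced equation which is not Euler-Poincar\'e]\label{notEP}
For each $n\ge11$ there are a frame and a positive definite quadratic Lagrangian which admit elimination for one particle, and whose equation for $\xi$ is not the Euler-Poincar\'e equation of any Lie bracket on $V$ with any regular Lagrangian.
\end{theorem}

\begin{proof}
Let $M=SO(3)^3\times\R\times\R^{n-10}$, with coordinates $s$ and $x$ on the last two factors. Let $\Pi_0,\Pi_1,\Pi_2\in\R^3$ be the body angular momenta, and let $\zeta=\mathrm{e}^{2\pi i/3}$. Put
\[
m=\Pi_0+\Pi_1+\Pi_2,\quad
\eta=\mathrm{e}^{is}(\Pi_0+\zeta\Pi_1+\zeta^2\Pi_2),\quad
a=P_s,\quad y=\mathrm{e}^sP_x .
\]
With $\eta\in\C^3$ counted as six real functions, these are linear coordinates on each fibre of $T^*M$. So they are the components of $J$ for a frame. Let $l$ be the Legendre transform of
\[
h=\tfrac12(|m|^2+2|\eta|^2)+\tfrac12m\cdot Rm+\tfrac12(a^2+|y|^2),\qquad R=\mathrm{diag}(1,2,0).
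\]
Since $|m|^2+2|\eta|^2=3\sum_j|\Pi_j|^2$, the canonical equations give $\dot\Pi_j=\Pi_j\times Rm$ and $\dot s=a$. Write $\hat v$ for the matrix of $v\times\cdot$, and put $W=-\widehat{Rm}=-m_1\hat e_1-2m_2\hat e_2$. Then
\begin{equation}\label{system}
\dot m=Wm,\qquad\dot\eta=W\eta+ia\eta,\qquad\dot a=-|y|^2,\qquad\dot y=ay .
\end{equation}
So elimination holds.

Suppose that the equation for $\xi$, which is linearly equivalent to \eqref{system}, is an Euler-Poincar\'e equation with a regular Lagrangian $\tilde l$. Taking second-order Taylor terms at $\xi=0$ shows that $\tilde l$ may be replaced by its nondegenerate quadratic part. Therefore \eqref{system} has the form $\dot\phi=\{\phi,E\}$, for a linear Poisson bracket and a nondegenerate quadratic form $E$. We derive a contradiction.

\emph{Step 1. The form of $E$.} Give $m,\eta,\bar\eta,a,y$ the weights $0,i,-i,0,1$, and let $D_1$ be the derivation that multiplies a monomial by its total weight. Let $D_W$ be the derivation given by the terms of \eqref{system} that contain $W$. The vector field \eqref{system} is
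\[
D=D_W-|y|^2\partial_a+aD_1 .
\]
Write $E=\frac12\kappa a^2+aE_1+E_2$, with $E_1$ and $E_2$ independent of $a$. The coefficients of the powers of $a$ in $DE=0$ give
\[
D_1E_1=0,\qquad D_WE_1+D_1E_2=\kappa|y|^2,\qquad D_WE_2=|y|^2E_1 .
\]
By the first equation, $E_1$ depends only on $m$. By the second, $E_2-\frac12\kappa|y|^2$ has weight zero, so it is a quadratic form in $m$ plus a Hermitian form in $\eta$. By the third, $E_1=0$ and the Hermitian form is invariant under $\hat e_1$ and $\hat e_2$, which generate $\mathfrak{so}(3)$. Thus
\[
E=\tfrac12m\cdot Sm+\epsilon|\eta|^2+\tfrac12\kappa(a^2+|y|^2),
\]
with $S$ symmetric and invertible, and $\kappa\ne0$.

\emph{Step 2. The form of the bracket.} For a linear Poisson bracket $\{x_j,x_k\}=C_{jk}^px_p$, the Hamiltonian field of $E$ has divergence $\chi_k\partial_kE$, where $\chi_k=C^j_{jk}$. Traces of commutators vanish, so $C_{jk}^p\chi_p=0$. The divergence of \eqref{system} is $(n-10)a$. Since $E$ is nondegenerate, $\chi_k\partial_k$ is a nonzero multiple of $\partial_a$. Hence no bracket of linear functions involves $a$.

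For linear $\phi$, comparing the terms containing $a$ in $D\phi=\{\phi,E\}$ now gives $D_1\phi=\kappa\{\phi,a\}$. So $D_1$ is a derivation of the bracket, and the bracket adds weights. Therefore $\{\eta_k,\eta_p\}=0$ and $\{\eta_k,y_j\}=0$, the brackets $\{m_j,m_k\}$ are linear in $m$, and
\[
\{\eta,m_j\}=\rho_j\eta,\qquad\{\eta_k,\bar\eta_p\}=\Lambda(m)_{kp},\qquad\Lambda(m)=\sum_jm_j\Lambda_j,
\]
for constant complex $3\times3$ matrices $\rho_j$ and $\Lambda_j$. The equation for $\eta$ becomes
\begin{equation}\label{rho}
\sum_j(Sm)_j\rho_j+\epsilon\Lambda(m)=-\widehat{Rm}.
\end{equation}

\emph{Step 3. The matrix $\Lambda$.} The Hamiltonian field $D$ is a derivation of the bracket. Applying it to $\{\eta_k,\bar\eta_p\}$ and setting $\eta=0$ gives $\Lambda(Wm)=[W,\Lambda(m)]$. Here $Wm=(-2m_2m_3,\,m_1m_3,\,m_1m_2)$. With $L_j=[\hat e_j,\cdot]$, comparison of coefficients gives
\begin{gather*}
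L_1\Lambda_1=L_2\Lambda_2=0,\qquad\Lambda_1=L_2\Lambda_3,\qquad\Lambda_2=-L_1\Lambda_3,\\
\Lambda_3=-L_1\Lambda_2-2L_2\Lambda_1 .
\end{gather*}
So $\Lambda_3$ is traceless, and it is annihilated by $L_1L_2$, by $L_2L_1$, and by their difference $L_3$. A matrix commuting with $\hat e_3$ is a combination of $I$, $\hat e_3$ and $e_3e_3^T$. The operator $L_1L_2$ annihilates the first two, and sends the third to $-e_1e_2^T-e_2e_1^T\neq0$. Hence $\Lambda_3=\sigma\hat e_3$ for a scalar $\sigma$, and then $\Lambda(m)=\sigma\hat m$.

\emph{Step 4. The Jacobi identity fails.} Since $\{\eta_k,\eta_p\}=0$, the expression
\[
\{\eta_k,\{\eta_p,\bar\eta_q\}\}=\sigma\sum_j(\hat e_j)_{pq}(\rho_j\eta)_k
\]
is symmetric in $k,p$. It is also skew in $p,q$, so it vanishes. The $\rho_j$ are not all zero, by \eqref{rho} and because $R$ is not a scalar matrix. Therefore $\sigma=0$. By \eqref{rho}, the $\rho_j$ then span the same plane as $\hat e_1$ and $\hat e_2$. The Jacobi identity for $\eta,m_j,m_k$ says that this plane is closed under commutators. This contradicts $[\hat e_1,\hat e_2]=\hat e_3$.
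\end{proof}

\section{Summary and outlook}

This paper has examined the equivalence between elimination and closure when only one Lagrangian is available. For arbitrary velocity maps, the least number of particles for which the equivalence holds is $\lfloor n/2\rfloor+1$, whatever the regular Lagrangian. If the reduced equation is required to be $C^2$, two particles suffice. For free maps and for frames the least number is one or two, and Theorem \ref{one} and Remark \ref{freetwo} decide which from the symmetries of $l$. When closure fails, the Euler-Poincar\'e form can fail with it.

Cotter and Holm identified closure as the obstacle to reducing spatially discretised Clebsch principles for fluids. Theorem \ref{many} shows that, for particle methods with a smooth reduced equation, no special choice of regular Lagrangian on $V$ avoids this obstacle.

Some questions are left open. Apart from Remark \ref{infinite}, we have taken $V$ to be finite-dimensional. The dimensions $11$ and $22$ come from our constructions and are not claimed to be minimal. Finally, we have classified the exceptional Lagrangians, but not the frames that go with them. For positive definite quadratic $l$, the case $F=0$ of that problem is the Cartan-Schouten theorem, and Theorem \ref{notEP} shows that the general case contains equations which no Lie algebra produces.

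\end{document}
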